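# Cavity solitons bound by their own oscillations in degenerate optical parametric oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two individually stable cavity solitons of a degenerate optical parametric oscillator can be bound by coupled internal oscillations at separations where no stationary bound state exists. For both in-phase and out-of-phase solitons, the number of coexisting stable pairs grows at least logarithmically as the Hopf threshold is approached from the stable side. We find their separations and amplitudes, and verify every hypothesis analytically in an open parameter region.

Driven cavities with a quadratic nonlinearity can store bright cavity solitons (CS) on a dark signal background [1], and the forces between neighbours decide how such pulses can be arranged. Skryabin and Firth [2] examined these forces in the degenerate optical parametric oscillator (OPO). They found that in-phase CS generally attract while out-of-phase CS repel. Their simulations also revealed a *dynamic bound state*: two CS that would each come to rest alone keep one another oscillating and remain bound, even when out of phase.

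The static interaction of dissipative pulses is now well understood, both asymptotically [3] and rigorously [4]. Oscillating pairs have been studied by asymptotic expansion [5] and numerically [6], but we know of no proof that the dynamic bound state exists or is stable. Here we give such a proof and show that these states form a ladder with arbitrarily many stable rungs. We first reduce the question to three constants of a single CS. We then construct a CS for which all hypotheses can be checked by hand.

The mean-field equations for the signal and pump are [1,2]

$$
\begin{aligned}
-i\partial_tE_1&=(\alpha_1\partial_x^2+\delta_1+i\gamma_1)E_1+(E_2+\mu)E_1^*,\\
-i\partial_tE_2&=(\alpha_2\partial_x^2+\delta_2+i\gamma_2)E_2+E_1^2/2,
\end{aligned}\tag{1}
$$

with $\alpha_{1,2},\gamma_{1,2}>0$ and $\delta_{1,2}<0$. Diffraction gives $\alpha_1=2\alpha_2$, whereas for dispersion this ratio is free. We collect real and imaginary parts into $Z\in H^2(\mathbb R;\mathbb R^4)$ and write (1) as $\partial_tZ=\mathcal F(Z)=\mathcal L_0Z+\frac12B(Z,Z)$, with $B$ symmetric and bilinear. Signal and pump waves $e^{\lambda t-kx}$ on the background obey, respectively,

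$$
(\alpha_1k^2+\delta_1)^2=\mu^2-(\gamma_1+\lambda)^2,\qquad \alpha_2k^2+\delta_2=\pm i(\gamma_2+\lambda).\tag{2}
$$

We call the roots with $\operatorname{Re}k>0$ *spatial exponents*.

Consider a smooth family of even CS $S$, labelled by a small parameter $\nu$, with linearization $\mathcal L=\mathcal L_0+B(S,\cdot)$. We make two assumptions.

**(H1)** For some $b>0$, the spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\ge-b$ consists of the simple eigenvalues $0$, $\lambda_H=-\nu+i\omega$ and $\bar\lambda_H$, with $\omega>0$. The eigenfunction $\phi$ of $\lambda_H$ is even. In the Hopf normal form $\dot z=\lambda_Hz-g|z|^2z$ we have $\operatorname{Re}g>0$.

**(H2)** At $\lambda=0$ the slowest spatial exponent $\kappa$ is unique, real and simple, and belongs to the signal. At $\lambda=i\omega$ there is a simple exponent $k=p+iq$ with $q>0$ and $5p<\kappa$, and all the others have real parts above $2p$.

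For the parameters and eigenvalue in Fig. 3 of [2], Eq. (2) gives $\kappa\approx1.0$ and $k\approx0.10+1.27i$, consistent with (H2).

As $x\to+\infty$ we have $S\sim S_\infty e^{-\kappa x}$ and $\phi=\phi_\infty e^{-kx}+O(e^{-2px})$. Let $\psi$ and $\phi^\dagger$ be the adjoint modes, with $\langle\psi,S'\rangle=\langle\phi^\dagger,\phi\rangle=1$ in the bilinear $L^2$ pairing. Define

$$
F=2\langle\psi,B(S,S_\infty e^{\kappa x})\rangle,\quad
K=\langle\phi^\dagger,B(S,\phi_\infty e^{kx})\rangle,\quad
G=4\langle\psi,B(\bar\phi,\chi)\rangle.\tag{3}
$$

Here $\chi=\phi_\infty e^{kx}+r$, where $r$ is a decaying solution of $(\mathcal L-\lambda_H)r=K\phi-B(S,\phi_\infty e^{kx})$. Since $\psi$ is odd, $G$ does not depend on the choice of $r$. These constants measure the static force, the coupling of the oscillations, and the force produced by the oscillations.

Let $\sigma=1$ for in-phase and $\sigma=-1$ for out-of-phase pairs. Equations (1) commute with $\mathcal R:(E_1,E_2)(x)\mapsto(\sigma E_1,E_2)(-x)$. A subscript $L$ denotes translation to $x=-d/2$, and $S_d=S_L+\mathcal RS_L$. Put $s=\sigma$ if $k$ is a signal exponent and $s=1$ otherwise. *Stable* means asymptotically stable against all small $H^2$ perturbations, up to shifts in $x$ and $t$.

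**Theorem 1.** *Assume (H1), (H2) and $F\ne0$. For small $\nu>0$ the single CS is stable, and the following hold.*

*(a) For large $d$ the static force is $\sigma Fe^{-\kappa d}(1+o(1))$, and a fixed neighbourhood of $S_d$ contains no stationary solution.*

*(b) If $\operatorname{Im}(G\bar K)>0$, then for each $\sigma$ there coexist at least $(1-o(1))\frac{q}{4\pi p}\ln\frac1\nu$ stable time-periodic pairs*

$$
Z=S_{d_n}+2\sqrt{R_n}\,\operatorname{Re}\!\big[e^{i\omega_nt}(\phi_L+\mathcal R\phi_L)\big]+o(\sqrt{R_n}).\tag{4}
$$

*Here $\omega_n\to\omega$ as $\nu\to0$, and with $j=\operatorname{sign}(\sigma F)$,*

$$
d_n=\frac{\arg(-ijsK)+2\pi n}{q}+o(1),\qquad
R_n=\frac{|FK|+o(1)}{\operatorname{Im}(G\bar K)}\,e^{-(\kappa-p)d_n}.\tag{5}
$$

*(c) Whatever the sign of $\operatorname{Im}(G\bar K)$, suppose that $KG\ne0$ and that $G/(kK)$ is not a negative real number. Then, for at least one $\sigma$, a stable periodic pair exists for $\nu$ in a sequence of intervals accumulating at $0$.*

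**Theorem 2.** *On a nonempty open piece of a Hopf hypersurface in the parameter space of (1), hypotheses (H1) and (H2) hold with $F<0$ and $\operatorname{Im}(G\bar K)>0$. Thus distant in-phase CS attract and distant out-of-phase CS repel, yet both form arbitrarily many stable dynamic bound states.*

We begin the proof of Theorem 1 with linear estimates that are uniform in $d$. Let $\mathcal L_d$ be the linearization about any profile that approaches $S_d$ in $H^2$ as $d\to\infty$. On $\operatorname{Re}\lambda\ge-b$ the resolvent of $\mathcal L_0$ is bounded, and its kernel is $O(|\lambda|^{-1/2})$ at large $\lambda$. Since $\|S_d\|_{L^1}$ is bounded, the Birman–Schwinger series bounds the resolvent of $\mathcal L_d$ for large $|\lambda|$.

For bounded $\lambda$ away from the three eigenvalues, glue the two single-soliton resolvents with cutoffs $\zeta_L^2+\zeta_R^2=1$ that vary on the scale $d$. This inverts $\lambda-\mathcal L_d$ up to an $o(1)$ error. Each eigenvalue of $\mathcal L$ therefore produces one simple eigenvalue in each of the sectors $\mathcal R=\pm1$, with spectral projections that converge to the glued ones.

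In a Hilbert space, a resolvent bound on $\operatorname{Re}\lambda\ge-b$ implies decay as $Ce^{-bt}$, where $C$ depends only on that bound and on the a priori growth of the semigroup [7]. Hence the complement of these six modes decays uniformly in $d$. This holds in $L^2$, and in $H^2$ by the graph norm.

The static force follows from $\mathcal F(S_d)=B(S_L,\mathcal RS_L)=O(de^{-\kappa d})$. The implicit function theorem gives a unique symmetric $Z_d$ near $S_d$, with $Z_d-S_d$ annihilated by $\Psi=\psi_L+\mathcal R\psi_L$, and a number $f(d)$ such that

$$
\mathcal F(Z_d)=f(d)\,\partial_dS_d.\tag{6}
$$

Both $Z_d-S_d$ and $f$ are $O(de^{-\kappa d})$, as are their $d$-derivatives. Pairing (6) with $\Psi$ gives $f=\sigma Fe^{-\kappa d}(1+o(1))$. Now take any stationary solution near $S_d$ and adjust the two positions to remove both neutral components. By uniqueness it is a translate of some $Z_{d'}$ with $f(d')=0$, which is impossible. This proves (a). From now on $\mathcal L_d$ is the linearization at $Z_d$.

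Next we compute the oscillatory modes of the pair. Apply $\mathcal L_d-\lambda_H\mp sKe^{-kd}$ to

$$
\Phi_\pm=(1\pm\mathcal R)(\phi_L\pm se^{-kd}r_L).
$$

The equation for $r$ cancels the leading overlap term. Since $r=O((1+|x|)e^{-p|x|})$, what remains is $O(de^{-2pd})$. The true eigenfunctions thus differ from $\Phi_\pm$ by this amount, and

$$
\lambda_\pm(d)=\lambda_H\pm sKe^{-kd}+O(de^{-2pd}).\tag{7}
$$

All $d$-derivatives of $\lambda_+$ are bounded, so by interpolation (7) may be differentiated with an error $o(e^{-pd})$. Near the left CS, $\Phi_+$ equals $\phi+se^{-kd}\chi$ to this accuracy, and $\langle\psi,B(\phi,\bar\phi)\rangle=0$ by parity. Therefore

$$
\begin{aligned}
\mathcal K&:=\partial_d\lambda_+=-skKe^{-kd}+o(e^{-pd}),\\
\mathcal G&:=\langle\Psi,B(\Phi_+,\bar\Phi_+)\rangle=\operatorname{Re}(sGe^{-kd})+o(e^{-pd}).
\end{aligned}\tag{8}
$$

Call $(d,\nu)$ *marginal* if $\operatorname{Re}\lambda_+(d)=0$. Fix a small $\theta>0$ and consider marginal points with $d\to\infty$ and $\nu\ge e^{-(2p-\theta)d}$. Suppose that $\mathcal G$ and $\operatorname{Re}\mathcal K$ are of exact order $e^{-pd}$ there, and that

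$$
f\mathcal G<0,\qquad \mathcal G\operatorname{Re}\mathcal K<0.\tag{9}
$$

In words, the static force pushes the pair towards separations where it starts to oscillate, and the oscillation pushes it back. We claim that (9) produces a stable periodic pair.

The deviation $Y=Z-Z_d$ obeys $\partial_tY=\mathcal L_dY+\frac12B(Y,Y)+f\partial_dS_d$. Treat $f$ as an independent small parameter and restrict to $\mathcal R=1$. The centre manifold theorem [8] gives an attracting three-dimensional manifold of any prescribed finite smoothness. Its size and bounds depend only on the linear estimates above and on $\|B\|$, so they are uniform in $d$.

Let $y$ be the coordinate along $\partial_dZ_d$ and $z$ the amplitude of $\Phi_+$. Removing nonresonant monomials through degree three in $(y,z,\bar z,f)$ gives the fold–Hopf form [9]

$$
\dot y=f_1+\mathcal G|z|^2+\dots,\qquad \dot z=(\lambda_++\mathcal Ky-g|z|^2)z+\dots,\tag{10}
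$$

where $f_1=f(1+o(1))$. The omitted terms are of three kinds.

1. There are terms $y$, $y^2$, $|z|^2$ in $\dot y$, and $yz$ in $\dot z$, with coefficients $O(de^{-\kappa d})$. This bound follows by differentiating (6), which shows that $\mathcal L_d\partial_dZ_d$ and $\mathcal L_d\partial_d^2Z_d+B(\partial_dZ_d,\partial_dZ_d)$ are of that order. The adjoint neutral mode differs from $\Psi$ by the same order.
2. There are cubic terms with coefficients $o(1)$. Each cubic coefficient is a finite composition of $B$, spectral projections and reduced resolvents, so it converges to its single-soliton value. For one CS, translation invariance gives the normal form $\dot y=0$, $\dot z=i\omega z-g|z|^2z$. Its cubic part is unique because its quadratic part vanishes.
3. There are nonconstant resonant terms with a factor $f$, and a remainder of degree four.

Set $R=-f_1/\mathcal G\asymp e^{-(\kappa-p)d}$, $y=\sqrt R\,\hat y$ and $z=\sqrt R\,e^{\varrho+i\vartheta}$. Since $de^{-\kappa d}=o(R)$, we obtain, in $C^1$ on compact sets,

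$$
\dot{\hat y}=\sqrt R\,\mathcal G(e^{2\varrho}-1)+o(R),\qquad
\dot\varrho+i\dot\vartheta=\lambda_++\sqrt R\,\mathcal K\hat y-Rge^{2\varrho}+o(R).\tag{11}
$$

By (H2), $R=o(\sqrt R\,e^{-pd})$. The return map to $\vartheta=0$ is therefore the identity plus $\sqrt R\,e^{-pd}$ times a $C^1$-small perturbation of a planar vector field. By (9), that field has a nondegenerate centre at $\hat y=\varrho=0$. The map thus has a nearby fixed point with nonreal conjugate multipliers.

This fixed point is a periodic orbit of some period $t_0\approx2\pi/\omega$. The divergence of (11) along it is $-2R(\operatorname{Re}g+o(1))<0$. By Liouville's formula the product of the two multipliers is less than one, so both lie inside the unit circle.

It remains to treat perturbations with $\mathcal R=-1$. Their monodromy operator is $e^{t_0\mathcal L_d}+O(\sqrt R)$, and $\sqrt R=o(\nu)$ because $\kappa>5p$. At a marginal point, (7) gives $\operatorname{Re}\lambda_-=-2\nu(1+o(1))$. The individual spectral projections are uniformly bounded, so at most one multiplier, counted with multiplicity, lies outside the disc of radius $1-t_0\nu$. This is the multiplier $1$ of $\partial_xZ$.

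The space and time translates of the orbit thus form a two-dimensional manifold of fixed points of the period map. All transverse spectrum lies strictly inside the unit circle, and the stable manifold theorem gives nonlinear stability. The same argument applies to the single CS.

To prove (b), let $d$ range over

$$
\frac{\ln(1/\nu)}{2p-\theta}\le d\le\frac{\ln(1/\nu)}{p+\theta}.
$$

Here $\nu=o(e^{-pd})$. By (7), marginal points occur near every $d$ at which $sKe^{-kd}=ij|K|e^{-pd}$, with $j=\pm1$. At such points (8) gives

$$
\operatorname{Re}\mathcal K\sim jq|K|e^{-pd},\qquad \mathcal G\sim-j\,\frac{\operatorname{Im}(G\bar K)}{|K|}e^{-pd}.
$$

Both inequalities (9) hold when $j=\operatorname{sign}(\sigma F)$. These points are $2\pi/q+o(1)$ apart and $\theta$ is arbitrary, which gives the count and (5).

For (c), the hypothesis allows us to choose $|\varphi|<\pi/2$ with $\operatorname{Re}(-ke^{i\varphi})\operatorname{Re}(Ge^{i\varphi}/K)<0$. Choose $\sigma$ so that $\sigma F\operatorname{Re}(Ge^{i\varphi}/K)<0$, and take large $d$ with $\arg(sKe^{-kd})=\varphi$. By (7), some $\nu\sim|K|e^{-pd}\cos\varphi$ is marginal, and (9) holds there. The orbit is hyperbolic up to symmetries, so it persists on an interval of $\nu$. This completes the proof of Theorem 1.

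We now turn to Theorem 2. Take

$$
\alpha_1=\epsilon^3,\quad\alpha_2=1,\quad\delta_2=-h^2,\quad\gamma_1=\gamma,\quad
\mu^2=\gamma^2+m^2,\quad\delta_1=-m-\epsilon^3h^2/4,\tag{12}
$$

with $\gamma$ and $m$ close to $1$. Then $\kappa=h/2$, and the OPO is below threshold. We choose $h$ small, then $\epsilon$, and finally $\gamma_2$. Constants in $\epsilon$-estimates may depend on $h$. The signal will act as a point source for the pump, an idea familiar from nonlocal solitons and from spike patterns [10].

For now set $\gamma_2=0$. Write $E_1=e^{i\Theta}a$ and $E_2=e^{2i\Theta}v$, where $\mu e^{-2i\Theta}=-m-i\gamma$. Real stationary solutions $(a,v)=(A,V)$ satisfy $\ell_+A=0$ and $MV=A^2/2$, where

$$
\ell_+=-\epsilon^3\partial_x^2+m-\delta_1-V,\qquad
\ell_-=-\epsilon^3\partial_x^2+\epsilon^3\kappa^2+V,\qquad M=h^2-\partial_x^2 .
$$

From here on $y=x/\epsilon$ and $A=\epsilon^{-1/2}Q(y)$. Signal perturbations are rescaled in the same way, which preserves $L^2$ norms.

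Put $j_\epsilon(y)=(1-e^{-h\epsilon|y|})/(h\epsilon)$. Let $Q$ minimize

$$
\int Q'^2\,dy+\tfrac18\iint j_\epsilon(y-y')Q^2(y)Q^2(y')\,dy\,dy'
\qquad\text{subject to}\qquad\|Q\|^2=8h .
$$

Lieb's rearrangement argument [11] supplies a positive, even minimizer that decreases in $|y|$. It obeys

$$
-Q''+PQ=\Lambda Q,\qquad P=\tfrac14j_\epsilon*Q^2,\qquad V=2-\epsilon P.\tag{13}
$$

This is a CS once $m$ is fixed by $m-\delta_1=2-\epsilon\Lambda$, and then $\ell_+\ge0$. The energy and $\Lambda$ are bounded as $\epsilon\to0$, and $P\ge hj_\epsilon$. Hence $Q$ and $Q'$ decay at any prescribed exponential rate, uniformly for small $\epsilon$. Along subsequences, $Q$ converges to a positive solution of (13) with $j_0=|y|$.

The Hessian is $H=-\partial_y^2+P-\Lambda+J$, where $J$ has kernel $\frac12Q(y)j_\epsilon(y-y')Q(y')$. It is nonnegative on $Q^\perp$, and we determine its kernel by the method used for the Choquard equation [12]. On odd functions, viewed on the half-line, $J$ has a negative kernel. By the Perron–Frobenius theorem, the null space there is spanned by $Q'$.

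On even functions in $Q^\perp$ we have $H\ge c>0$ uniformly. Otherwise, compactness would give a nonzero even $u\perp Q$ in $L^2$ solving the limit problem

$$
u''=(P-\Lambda)u+Q\varpi,\qquad\varpi''=Qu
$$

for some even $\varpi$. Scaling supplies one solution, $u_s=2Q+yQ'$, which is not orthogonal to $Q$. Subtracting a multiple of it leaves a solution with $u(0)=0$ and, say, $\varpi(0)>0$. Then $(Q^2(u/Q)')'=Q^2\varpi$ keeps $u$ and $\varpi$ positive for $y>0$. It also forces $u\ge cQ\int_1^yQ^{-2}$, which is not in $L^2$. This contradiction proves the bound.

With $a=A+u_1+iw_1$ and $v=V+u_2+iw_2$, Eqs. (1) become

$$
\begin{aligned}
\dot u_1&=\ell_-w_1-Aw_2+u_2w_1-w_2u_1,&\dot u_2&=Mw_2-Aw_1-u_1w_1,\\
\dot w_1&=-\ell_+u_1+Au_2-2\gamma w_1+u_1u_2+w_1w_2,\quad&\dot w_2&=-Mu_2+Au_1+\tfrac12(u_1^2-w_1^2).
\end{aligned}\tag{14}
$$

For $\operatorname{Re}\lambda\ge0$, eliminating the pump from the linear problem leaves

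$$
T(\lambda)\binom{u_1}{w_1}=0,\qquad
T=\begin{pmatrix}\ell_+-C_1&\lambda+2\gamma-C_2\\ C_2-\lambda&\ell_--C_1\end{pmatrix}.\tag{15}
$$

Here $C_1=(N_++N_-)/2$ and $C_2=i(N_+-N_-)/2$. The operators $N_\pm$ have kernels $Q(y)e^{-\epsilon k_\pm|y-y'|}Q(y')/2k_\pm$, with $k_\pm=(h^2\mp i\lambda)^{1/2}$. On the imaginary axis we take limits from the right.

Let $\Pi$ be the orthogonal projection on $Q$. Then $C_{1,2}=c_{1,2}\Pi+O(\epsilon)$, with

$$
c_1=2h(k_+^{-1}+k_-^{-1}),\qquad c_2=2ih(k_+^{-1}-k_-^{-1}).
$$

The remainders are localized at both ends by the factors $Q$. We write $O_*(\epsilon)$ for an error in the weighted norm $\|e^{|y|}\cdot\|$. Since $\ell_-=\ell_++2(V-m)$, we have $\ell_+X=O_*(\epsilon)$ and $\ell_-X=2X+O_*(\epsilon)$ for $X=Q$, $Q'$ and $yQ$.

Consider first $|\lambda|\ge r_0$, for a small fixed $r_0$. Let $T_0$ denote $T$ with $C_{1,2}=0$. We show that it is uniformly invertible. For large $\lambda$, use the variables $u_1\pm iw_1$. The diagonal blocks become $\lambda+\gamma\pm i(\ell_++\ell_-)/2$. Both have bounded inverses, one of these is $O(1/|\lambda|)$, and the off-diagonal blocks are bounded.

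For bounded $\lambda$, suppose that $T_0(u,w)\to0$ along a normalized sequence. Pairing the rows with $u$ and $w$ in the Hermitian product gives

$$
\bar\lambda(u,\ell_+u)+(\lambda+2\gamma)(w,\ell_-w)\to0 .
$$

Both nonnegative forms must tend to zero. Since $\ell_+-\ell_-$ is bounded, pairing the rows with $w$ and $u$ instead gives $u,w\to0$, a contradiction. For bounded $\lambda$ the estimate also holds in the weighted norm, because conjugation by the weight changes $T_0$ by a relatively $O(\sqrt\epsilon)$ operator.

Since $C_{1,2}=O(|\lambda|^{-1/2})$, there are no large eigenvalues. For the remaining $\lambda$, absorb the $O(\epsilon)$ remainders into $T_0$. This leaves a $2\times2$ determinant. Multiplied by $\lambda(\lambda+2\gamma)k_+k_-$, it converges uniformly to

$$
\begin{aligned}
\Delta(\lambda)&=k_+k_-\big[c_1(c_1-2)+(\lambda-c_2)(\lambda+2\gamma-c_2)\big]\\
&=\lambda(\lambda+2\gamma)k_+k_-+8h\big[2h-(\mathsf x-\mathsf y)+(\lambda+\gamma-1)\mathsf y\big],
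\end{aligned}\tag{16}
$$

where $k_\pm=\mathsf x\mp i\mathsf y$. We have $\mathsf x^2-\mathsf y^2=h^2$. On $\operatorname{Re}\lambda\ge0$ we also have $|\mathsf x+\mathsf y|^2-|\mathsf x-\mathsf y|^2=2\operatorname{Re}(ik_+\bar k_-)\ge0$, so $|\mathsf x-\mathsf y|\le h$.

Put $\omega_0=2\sqrt2\,h$, $\eta=\sqrt{\omega_0}$ and $\gamma=1-\beta\eta$, with $|\beta|$ small. For $|\lambda|\le c_0h$ with $c_0$ small, the term $8h[2h-(\mathsf x-\mathsf y)]$ dominates (16). For $|\lambda|\ge C_0h$ with $C_0$ large, the first term dominates. In between, as $h\to0$,

$$
\Delta(\omega_0\hat\lambda)/2\omega_0^2\to1+\hat\lambda^2-\beta\hat\lambda^{1/2}.
$$

The only zeros in or near the right half-plane that can reach it are therefore $\hat\lambda\approx i+\frac12\beta e^{-i\pi/4}$ and its conjugate. They are simple and cross the imaginary axis transversally at $\beta=o(1)$. The determinants continue analytically across the axis there, so the same holds for (15), with an even null vector.

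Now let $|\lambda|\le r_0$, where $c_1\approx4$ and $c_2=O(\lambda)$. Put $\|u\|_-=\|\ell_-^{-1/2}u\|$. Since $\ell_-\ge V\ge ce^{-|y|}$, the weighted norm dominates this one. The operator $\ell_-^{-1/2}(\ell_--C_1)\ell_-^{-1/2}$ is uniformly invertible, because up to $O(\epsilon)$ it is the identity minus a rank-one operator with eigenvalue near $2$.

Write $u_1=u_0Q+u$ with $u\perp Q$, and note that $(Q,\ell_-^{-1}u)=O(\epsilon)\|u\|_-$. The second row of (15) gives

$$
w_1=\lambda\ell_-^{-1}u+\frac{\lambda-c_2}{2-c_1}u_0Q+\tilde w,\qquad
\|\ell_-^{1/2}\tilde w\|\le C\epsilon|\lambda|\,(|u_0|+\|u\|+\|u\|_-).
$$

Pairing the first row with $Q$ gives $|u_0|\le C\epsilon(\|u\|+|\lambda|\|u\|_-)$. Pairing it with $u$ gives

$$
\epsilon(u,Hu)+\lambda(\lambda+2\gamma)\|u\|_-^2=O(\epsilon|\lambda|)(\|u\|^2+\|u\|_-^2)+O(\epsilon|u_0|\|u\|).\tag{17}
$$

Because $|\arg\lambda(\lambda+2\gamma)|\le2\pi/3$, the left side has modulus at least $c[\epsilon(u,Hu)+|\lambda|\|u\|_-^2]$. Moreover, $\|u\|^2\le\|\ell_-^{1/2}u\|\|u\|_-$ and $\ell_-\le\epsilon H+C$ imply $\|u\|^2\le C[\epsilon(u,Hu)+\|u\|_-^2]$. This absorbs the first error term. The second vanishes for odd $u_1$, and is absorbed for even $u_1$ by $H\ge c$. The only small eigenvalue is thus $\lambda=0$, with eigenfunction $S'$.

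Up to normalization, the adjoint neutral mode has $w$-components $(A',V')$. Its $u$-components solve

$$
(\ell_--C_1)\psi_1=2\gamma A',\qquad\psi_2=M^{-1}(A\psi_1).
$$

On odd functions $C_1=O(\epsilon)$, and both $C_1$ and $\ell_-^{-1}$ preserve sign on the half-line. The Neumann series shows that $\psi_{1,2}<0$ for $x>0$ and that $\psi_1\sim\psi_\infty e^{-\kappa x}$ with $\psi_\infty<0$. Hence $\langle\psi,S'\rangle>0$, so zero is a simple eigenvalue and the normalizing factor is positive.

We next compute $g$ and $K$ at the crossing. Both are residues at $i\omega$ of $T^{-1}$ applied to localized forcing terms. These terms are built from $\phi$ and from the solutions at $\lambda=2i\omega$ and $\lambda=0$. The residues make sense at $\gamma_2=0$ and are continuous in $\gamma_2\ge0$.

At $i\omega$ and $2i\omega$, the estimates above show that the signal components are constant multiples of $Q$ up to $O_*(\epsilon)$. The same holds for the left null vector. The pump components are bounded, and constant up to $O(\epsilon(1+|y|))$.

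At $\lambda=0$ the operator $T$ is diagonal apart from its entry $2\gamma$, and $\ell_-^{-1}$ maps the weighted space boundedly into $L^2$. To see this, add to $\ell_-$ the indicator function of $|y|>1/\epsilon$. The result is uniformly positive and invertible in the weighted space, and removing the indicator costs $O(\epsilon^{-3}e^{-1/\epsilon})$. So $w_1$ is a multiple of $Q$ up to $O(\epsilon)$. Since $\ell_+-C_1=\epsilon H-4\Pi$, the same is true of $u_1$, apart from an $O(1)$ term orthogonal to $Q$. That term enters $g$ only through products with $Q+O_*(\epsilon)$, and so contributes $O(\epsilon)$.

Consequently, as $\epsilon\to0$, $g$ and $K$ converge to their values in the point system obtained by writing the signal as $A(x)\,\hat a(t)$:

$$
\begin{gathered}
-i\partial_t\hat a=(i\gamma-1)\hat a+(1-i\gamma+U+iW)\hat a^*,\\
U=c_1s_1+c_2s_2,\qquad W=c_1s_2-c_2s_1,\qquad s_1+is_2=(\hat a^2-1)/2 .
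\end{gathered}\tag{18}
$$

Here $c_{1,2}$ are evaluated at $\lambda=\partial_t$, and $U+iW$ is the pump perturbation at the core.

To evaluate $g$, put $\hat a^2=(1+n)e^{2i\eta\xi}$, $W=\eta\hat W$, $U-W=\eta^2D$ and $\tau=\omega_0t$. Let $\mathcal I=\partial_\tau^{-1/2}$ act on nonzero harmonics, where $c_1=\eta\mathcal I+O(\eta^3)$ and $c_2=-\eta\mathcal I+O(\eta^3)$. As $\eta\to0$, the argument and modulus of the first equation in (18) give

$$
2\xi=\hat W,\qquad\partial_\tau\ln(1+n)=2D+2\beta\hat W+2\hat W^2 .
$$

On nonzero harmonics, the pump equations give $\hat W=\mathcal In/2$ and $D=-2\mathcal I[(1+n)\xi]$. On the zero harmonic, where $c_1=4$ and $c_2=0$, they say that $n$ has zero mean and that $\hat W$ and $4(1+n)\xi$ have equal means.

The linear parts at harmonics $0$ and $2$ are invertible, so the cubic coefficient is continuous at $\eta=0$. At $\beta=0$ the mean of $\hat W$ cancels, and on nonzero harmonics we are left with

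$$
\partial_\tau\ln(1+n)=\tfrac12(\mathcal In)^2-\mathcal I\big[(1+n)\mathcal In\big].\tag{19}
$$

Insert $n=ze^{i\tau}+n_2e^{2i\tau}+\text{c.c.}$ The second harmonic gives $n_2=(1+\sqrt2)z^2/3$. The first gives

$$
2\partial_\tau z=\Big(\tfrac1{\sqrt2}-1+\tfrac i{\sqrt2}+i\Big)n_2\bar z-i|z|^2z
=-\frac{1-i(3-\sqrt2)}{3\sqrt2}\,|z|^2z.\tag{20}
$$

Thus $\operatorname{Re}g>0$.

For $K$, normalize $\phi$ so that $u_1\approx A$, which gives $w_1=O(\eta)A$. At $\lambda=i\omega$ we have $k_+\sim\eta$ and $k=k_-\sim i\eta$. The pump components $u_2\pm iw_2$ are asymptotic to $(4h/k_\pm)e^{-k_\pm|x|}$. Their core values and tail amplitudes are therefore

$$
U_0\sim W_0\sim\eta e^{-i\pi/4},\qquad(U_\infty,W_\infty)\sim\frac\eta{\sqrt2}(-i,1).
$$

The incident tail forces (15) with $(U_\infty,W_\infty)Q$. By Cramer's rule, and because $(\Delta/k_+k_-)'\to4$ at the zero,

$$
K=\operatorname*{Res}_{\lambda=i\omega}\frac{(2-c_1)U_\infty-(\lambda+2\gamma-c_2)W_\infty}{\Delta/k_+k_-}\sim\frac\eta2e^{-3\pi i/4}.\tag{21}
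$$

Only the odd part of $\chi$ contributes to $G$. Its pump part is $(U_\infty,W_\infty)\sinh kx+O(\epsilon^2)$. Its signal part is a constant vector times $xA$, up to $O(\epsilon^2)$ in $L^2$. Before normalization, the signal part of $\psi$ is $(\gamma,1)A'$ with relative error $O(\epsilon)$, and its pump part is bounded.

The pump equations in (14) therefore contribute $O(\epsilon)$ to the pairing in $G$. The signal equations contribute $\mathcal B\int xAA'\,dx=-4h\mathcal B$, up to $O(\epsilon)$. Here $\mathcal B$ is the polarization of

$$
\gamma(Uw-Wu)+uU+wW=\gamma^{-1}(\gamma u+w)(U-\gamma W)+w\big[(\gamma-\gamma^{-1})U+2W\big],
$$

evaluated on the core values of $\bar\phi$ and the core slopes of $\chi$.

These two sets of data obey $\lambda u=2w-W$ and $(\lambda+2\gamma)w=U$, with $\lambda=-i\omega$ and $\lambda=i\omega$ respectively. Hence $U-\gamma W=\lambda(\gamma u+w)$, and the first term on the right polarizes to zero. The second gives

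$$
\mathcal B\sim k(\bar U_0W_\infty+\bar W_0U_\infty)\sim i\eta^3,\qquad\arg G\to-\pi/2.\tag{22}
$$

Together with (21), this gives $\arg(G\bar K)\to\pi/4$, so $\operatorname{Im}(G\bar K)>0$.

Finally, fix $h$ and $\epsilon$ and switch on a small $\gamma_2>0$. The CS continues smoothly, because $T(0)$ is invertible on even functions. The zero eigenvalue stays simple, the determinant and the constants $g$, $K$, $G$ vary continuously, and the pump continuum moves to $\operatorname{Re}\lambda=-\gamma_2$. Thus (H1) holds, with $\nu$ a smooth coordinate along $\gamma$. The exponent $k=(h^2-\omega+i\gamma_2)^{1/2}$ has $q>0$ and $p\to0$, while all other exponents stay away from the imaginary axis. This gives (H2).

It remains to find $F$. At $\gamma_2=0$ the CS has no tail of rate $\kappa$. Its $\gamma_2$-derivative solves $\ell_-w_1=Aw_2$ and $Mw_2=Aw_1+V$. As $\epsilon\to0$ we have $V\to2e^{-h|x|}$, and so $w_1=-A/2h^2+o(1)$ in $L^2$. It follows that $w_2\to h^{-2}(h|x|-1)e^{-h|x|}$ uniformly. Using $\ell_-A=2(V-m)A$, we obtain

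$$
\ell_-\Big(w_1+\frac A{4h^2}\Big)=\frac A{h^2}\Big[h|x|e^{-h|x|}-\frac12+o(1)\Big]<0 .
$$

Since $A$ decays much faster than $e^{-\kappa x}$, this shows that $w_1\sim w_\infty e^{-\kappa x}$ with $w_\infty<0$.

In (3) we have $B(S,S_\infty e^{\kappa x})=\mathcal L(S_\infty e^{\kappa x})$. Integration by parts leaves only a boundary term, and with $\psi$ normalized,

$$
F=-4\epsilon^3\kappa\,\psi_\infty w_\infty\,\gamma_2+o(\gamma_2)<0.\tag{23}
$$

All the conditions are open and the Hopf crossing is transversal, so Theorem 2 follows.

The closest earlier theory is that of Turaev, Vladimirov and Zelik [5]. They showed that the weakly decaying waves of oscillating solitons greatly strengthen their interaction, and they derived asymptotic equations of the type (10), coupling the separation to the Hopf amplitudes. Binding through oscillatory tails and radiation goes back to Refs. [3,13]. What is added here is the balance (9), the ladder (5) below the single-soliton threshold, a proof of nonlinear stability for the full field equations, and an example that needs no numerical input. The pairs (4) also differ from periodic complexes born in a Hopf bifurcation of a stationary complex [6], since by Theorem 1(a) no such complex exists at these separations.

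Our example has $\alpha_1\ll\alpha_2$, so it belongs to the dispersive interpretation of (1). Theorem 1 applies equally to the diffractive case simulated in [2], but we have not proved (H1) or the conditions on $F$, $K$ and $G$ there.

In summary, we have proved that coupled internal oscillations bind individually stable cavity solitons of either relative phase. The static force drives a pair to its own oscillation threshold, where the force generated by the oscillation holds it. The number of stable separations diverges at least as fast as $\ln(1/\nu)$ as the single-soliton Hopf point is approached.

**References**

[1] K. Staliunas and V. J. Sánchez-Morcillo, Opt. Commun. **139**, 306 (1997); S. Longhi, Phys. Scr. **56**, 611 (1997).

[2] D. V. Skryabin and W. J. Firth, "Interaction of cavity solitons in degenerate optical parametric oscillators," arXiv:patt-sol/9906004.

[3] K. A. Gorshkov and L. A. Ostrovsky, Physica D **3**, 428 (1981); A. Leshem *et al.*, arXiv:2507.07851.

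[4] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998); S.-I. Ei, J. Dyn. Differ. Equ. **14**, 85 (2002); S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009). For recent stationary multipulses in driven cavities, see L. Bengel and B. de Rijk, arXiv:2608.14077.

[5] D. Turaev, A. G. Vladimirov and S. Zelik, Phys. Rev. Lett. **108**, 263906 (2012).

[6] I. V. Barashenkov and E. V. Zemlyanaya, arXiv:1103.3607; P. Parra-Rivas *et al.*, arXiv:2003.09941.

[7] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984); B. Helffer and J. Sjöstrand, arXiv:1001.4171.

[8] S.-N. Chow and K. Lu, Proc. R. Soc. Edinburgh A **108**, 303 (1988); A. Vanderbauwhede and G. Iooss, Dynamics Reported **1**, 125 (1992).

[9] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer, 2004).

[10] N. I. Nikolov, D. Neshev, O. Bang and W. Królikowski, Phys. Rev. E **68**, 036614 (2003); D. Iron, M. J. Ward and J. Wei, Physica D **150**, 25 (2001).

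[11] E. H. Lieb, Stud. Appl. Math. **57**, 93 (1977).

[12] E. Lenzmann, Anal. PDE **2**, 1 (2009).

[13] B. A. Malomed, Phys. Rev. A **44**, 6954 (1991); Phys. Rev. E **47**, 2874 (1993).
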